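\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\module}{\operatorname{mod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\M}{\operatorname{M}}
\newcommand{\irr}{\operatorname{irr}}
\newcommand{\gr}{\mathrm{gr}}

\begin{document}

\title{Coherently $G$-invariant Modules without Primitive Idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a reductive group $G$ with a graded polynomial representation theory act polynomially on a path algebra $kQ$. A theorem of Fei describes the smash product $kQ\#k[\M_G]^*$, up to Morita equivalence, by an explicit quiver $Q_G$. We give a short proof in which the equivalence is a single formula, checked by complete reducibility and Schur's lemma. As an application, we obtain the same description of $kQ\#k[G]^*$ for rational actions of reductive groups.
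\end{abstract}

\maketitle

\section*{Introduction}

Let $Q$ be a finite quiver and $k$ a field of characteristic $0$, for the moment algebraically closed. Suppose that a finite group $G$ acts on $kQ$, permuting the vertices and preserving the span of the arrows. The skew group algebra is then Morita equivalent to the path algebra of another quiver $Q_G$. This quiver was found by Reiten and Riedtmann \cite{RR} for cyclic groups, and by Demonet \cite{Dt} in general.

Fei \cite{F} extended this to polynomial actions of a connected reductive group $G\subset\GL_n$ with a {\em graded polynomial representation theory} (Definition \ref{D:graded}). The role of the group algebra is played by $k[\M_G]^*$, where $\M_G$ is the closure of $G$ in the monoid of $n\times n$ matrices. The main theorem \cite[Theorem 3.3]{F} says that $kQ\#k[\M_G]^*$ is Morita equivalent to the path algebra of an explicit infinite quiver $Q_G$. Our purpose is to give a simpler proof of it (Theorem \ref{T:main}).

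The only earlier proof we know is Fei's, which follows \cite{Dt}. It first derives a Peter--Weyl theorem for $\M_G$ from Doty's theory of Schur algebras \cite{Dy}, and chooses an infinite sum $e$ of primitive idempotents. It then rewrites the smash product as a tensor algebra, reduces that tensor algebra by $e$, and computes the reduced bimodule. Reduction by an idempotent is also the method of later work on finite groups \cite{LM} and on semisimple Hopf algebras \cite{C}.

We need none of these steps. The minimal polynomial of one element, the degree operator, shows that a finite-dimensional $k[\M_G]^*$-module is a polynomial $G$-module (Lemma \ref{L:degree}). A module over the smash product is therefore a family of $G$-modules $M_u$ with $G$-maps $\mu:R_{uv}\otimes M_v\to M_u$, where $R_{uv}$ is spanned by the arrows from $u$ to $v$ (Lemma \ref{L:family}). An arrow $b$ of $Q_G$ is the inclusion of an irreducible summand $V_\rho$ into $R_{uv}\otimes V_\sigma$, and the whole equivalence is the formula
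$$\mu(b(x)\otimes y)=x\otimes by.$$
It also gives the matrices of the {\em coherently $G$-invariant} modules, which in \cite{F} are computed from complete sets of primitive idempotents (Section \ref{ss:functors}). Moreover, the proof applies to $kQ\#k[G]^*$, an algebra that the introduction of \cite{F} sets aside as difficult (Theorem \ref{T:rational}).

The ingredients have precedents. Reading equivariant maps as quiver representations by Schur's lemma is a classical device in the McKay correspondence \cite{K}. For reductive groups, the closest argument we know is that of \'Alvarez-C\'onsul and Garc\'{\i}a-Prada \cite[Section 1.4]{AG} on representations of parabolic groups, which builds on \cite{BK}. For tori acting on arrows, see \cite{R,W}. Lemma \ref{L:degree} is an instance of coreflexivity of coalgebras \cite{HR}. The computation in Lemma \ref{L:family} is the usual one for relative Hopf modules, and one direction of it is noted in \cite[Section 3]{F}. Our contribution is to show that these elementary arguments, all given in full below, replace the ring theory in the proof of Fei's theorem.

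The statement needs two clarifications. First, $kQ_G$ has no identity and $k[\M_G]^*$ is an infinite product, so one must say which modules are meant. The proof in \cite{F} asserts an equivalence of the categories $\module$. We prove it for finite-dimensional modules, and more generally for locally finite ones. If the star is read as the graded dual, we get it for all modules (Proposition \ref{P:graded}). Second, over a field that is not algebraically closed we need $\End_G(V_\rho)=k$, which is used tacitly in \cite[Lemma 2.5]{F}. Observation \ref{ob:sharp} shows that the theorem is false without this condition, and false for unrestricted modules over the full dual.

\subsection*{Notations and Conventions}
The field $k$ has characteristic $0$. Tensor products are over $k$, and $X^*$ is the space of all linear forms on $X$. Modules are left modules, and $\module$ denotes the finite-dimensional ones. Paths are composed from left to right, as in the proof of \cite[Theorem 3.3]{F}. Thus the arrows from $u$ to $v$ span $R_{uv}=e_u(kQ_1)e_v$. A module over the path algebra of a possibly infinite quiver is a space $N=\bigoplus_u N_u$ with a linear map $N_v\to N_u$, $y\mapsto by$, for each arrow $b:u\to v$.

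\section{Dual Algebra of Reductive Monoid}

Let $G$ be a closed reductive subgroup of $\GL_n$, and put $B=k[\M_G]$. This is the subbialgebra of $k[G]$ generated by the matrix entries $x_{ij}$. Since $\Delta(x_{ij})=\sum_l x_{il}\otimes x_{lj}$, the monomials of degree $d$ span a finite-dimensional subcoalgebra $B_d$.

\begin{definition}[\cite{Dy}] \label{D:graded}
The group $G$ has a {\em graded polynomial representation theory} if $B=\bigoplus_{d\geq 0}B_d$.
\end{definition}

We assume this until Section \ref{S:rational}. Then $B^*=\prod_{d\geq0}B_d^*$ as algebras.

A {\em polynomial $G$-module} is a right $B$-comodule $M$, that is, a rational $G$-module with matrix coefficients in $B$. We write its coaction as $\Delta(m)=\sum m_{(0)}\otimes m_{(1)}$, and call comodule morphisms {\em $G$-maps}. Submodules, direct sums and tensor products of polynomial modules are polynomial. The algebra $B^*$ acts on $M$ by
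\begin{equation} \label{eq:action}
hm=(1\otimes h)\Delta(m).
\end{equation}
A $B^*$-module is {\em locally finite} if $B^*m$ is finite-dimensional for each element $m$.

\begin{lemma} \label{L:degree}
The rule \eqref{eq:action} identifies the category of polynomial $G$-modules with the category of locally finite $B^*$-modules.
\end{lemma}

\begin{proof}
A comodule is locally finite, because $B^*m$ lies in the span of the $m_{(0)}$. The maps $1\otimes h$ separate the elements of $M\otimes B$. So the action determines the coaction, and a linear map respects one if and only if it respects the other.

It remains to find a coaction on a locally finite module $M$. By uniqueness, coactions on the finite-dimensional submodules agree on intersections, so we may assume $\dim M<\infty$. Consider the degree operator
$$z=(0,1,2,\dots)\in\prod_{d\geq 0}B_d^*.$$
There is a nonzero polynomial $p$ with $p(z)M=0$. Choose $D$ such that $p(d)\neq0$ for all $d>D$. Every element of $\prod_{d>D}B_d^*$ is a multiple of $p(z)$, and hence kills $M$. So $M$ is a module over the dual of the finite-dimensional coalgebra $B_0\oplus\dots\oplus B_D$. This is the same as a comodule over that coalgebra, with $\Delta(m)=\sum_i h_im\otimes s_i$ for a basis $\{s_i\}$ and its dual basis $\{h_i\}$.
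\end{proof}

Let $\{V_\rho\}_{\rho\in\irr(G)}$ represent the irreducible polynomial $G$-modules. They are finite-dimensional, and we assume that
\begin{equation} \label{eq:split}
\End_G(V_\rho)=k\qquad\text{for all }\rho\in\irr(G).
\end{equation}
This is automatic when $k$ is algebraically closed. In characteristic $0$, rational modules over a reductive group are completely reducible \cite[Theorem 22.42, Corollary 22.43]{M}. We use this fact and Schur's lemma in the following standard forms.
\begin{enumerate}
\item[(CR)] For a polynomial $G$-module $X$, evaluation $\bigoplus_\rho V_\rho\otimes\Hom_G(V_\rho,X)\to X$ is an isomorphism.
\item[(S)] For vector spaces $Y$ and $X_\tau$, every $G$-map $V_\rho\otimes Y\to\bigoplus_\tau V_\tau\otimes X_\tau$ equals $1\otimes f$ for a unique linear map $f:Y\to X_\rho$.
\end{enumerate}

\section{Polynomial Group Action}

Let $Q$ be a finite quiver, with oriented cycles allowed. Let $G$ act polynomially on $kQ$ by automorphisms, so that the coaction $\Delta:kQ\to kQ\otimes B$ is an algebra homomorphism. We assume that $G$ preserves $kQ_1$ and fixes every $e_u$. This includes the setting of \cite{F}, since a connected group that permutes the $e_u$ must fix them. Each $R_{uv}$ is then a polynomial $G$-module.

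\begin{definition}[{\cite[Definition 3.1]{F}}] \label{D:smash}
For $s\in B$ and $h\in B^*$, define $s\cdot h\in B^*$ by $(s\cdot h)(t)=h(ts)$. The {\em smash product} $\Lambda=kQ\#B^*$ is $kQ\otimes B^*$ with the product
$$(c\otimes h)(a\otimes f)=\sum ca_{(0)}\otimes(a_{(1)}\cdot h)f.$$
\end{definition}

Both $kQ$ and $B^*$ are subalgebras of $\Lambda$, and $a\otimes h=ah$. We call a $\Lambda$-module {\em locally finite} if it is so over $B^*$. Every finite-dimensional module is locally finite.

\begin{lemma} \label{L:family}
A locally finite $\Lambda$-module is the same as a family of polynomial $G$-modules $M_u$, $u\in Q_0$, together with $G$-maps $\mu_{uv}:R_{uv}\otimes M_v\to M_u$. A morphism is a family of $G$-maps $\phi_u:M_u\to M'_u$ with $\phi_u\mu_{uv}=\mu'_{uv}(1\otimes\phi_v)$.
\end{lemma}

\begin{proof}
By Definition \ref{D:smash} and Lemma \ref{L:degree}, a locally finite $\Lambda$-module is a $kQ$-module $M$ with a coaction of $B$ such that
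$$h(am)=\sum a_{(0)}\big((a_{(1)}\cdot h)m\big)\qquad(h\in B^*,\ a\in kQ,\ m\in M).$$
The left side is $(1\otimes h)\Delta(am)$, and the right side is $\sum h(m_{(1)}a_{(1)})\,a_{(0)}m_{(0)}$. As $B$ is commutative, they agree for all $h$ exactly when
$$\Delta(am)=\Delta(a)\Delta(m).$$
The elements $a$ satisfying this for all $m$ form a subalgebra, so it suffices to impose it on vertices and arrows. On vertices, it says that each $M_u=e_uM$ is a $G$-submodule. On arrows, it then says that each multiplication map $R_{uv}\otimes M_v\to M_u$ is a $G$-map. Finally, by Lemma \ref{L:degree}, a $\Lambda$-linear map is a $kQ$-linear $G$-map.
\end{proof}

\subsection{The quiver $Q_G$}
Following \cite{F}, let $Q_G$ have vertex set $Q_0\times\irr(G)$, and let the arrows $b:(u,\rho)\to(v,\sigma)$ be the members of a chosen basis of
$$\Hom_G(V_\rho,R_{uv}\otimes V_\sigma).$$

\begin{theorem}[{\cite[Theorem 3.3]{F}}] \label{T:main}
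The algebras $kQ\#k[\M_G]^*$ and $kQ_G$ are Morita equivalent in the following sense. There is a $k$-linear equivalence $F$ from the category of all $kQ_G$-modules to the category of locally finite $kQ\#k[\M_G]^*$-modules, and it restricts to an equivalence
$$\module kQ_G\simeq\module\big(kQ\#k[\M_G]^*\big).$$
\end{theorem}

\begin{proof}
We describe $\Lambda$-modules as in Lemma \ref{L:family}. Given vector spaces $N_{u\rho}$, put
\begin{equation} \label{eq:spaces}
M_u=\bigoplus_\rho V_\rho\otimes N_{u\rho}.
\end{equation}
By (CR), $R_{uv}\otimes V_\sigma$ is the direct sum of the submodules $b(V_\rho)\cong V_\rho$, taken over all $\rho$ and all arrows $b:(u,\rho)\to(v,\sigma)$. Hence
$$R_{uv}\otimes M_v=\bigoplus_{\rho,\sigma}\ \bigoplus_{b:(u,\rho)\to(v,\sigma)}b(V_\rho)\otimes N_{v\sigma}.$$
By (S), a $G$-map from the summand indexed by $b$ to $M_u$ is the same as a linear map $N_{v\sigma}\to N_{u\rho}$. So the formula
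\begin{equation} \label{eq:main}
\mu_{uv}(b(x)\otimes y)=x\otimes by\qquad(x\in V_\rho,\ y\in N_{v\sigma})
\end{equation}
is a bijection between $kQ_G$-module structures on the spaces $N_{u\rho}$ and families of $G$-maps $\mu_{uv}$. This defines $F(N)$. By (CR), every family of polynomial $G$-modules has the form \eqref{eq:spaces}. Thus every locally finite $\Lambda$-module is isomorphic to some $F(N)$.

Let $N'$ be a second $kQ_G$-module. By (S), the $G$-maps $\phi_u:M_u\to M'_u$ are the maps $\bigoplus_\rho1\otimes f_{u\rho}$, for unique linear maps $f_{u\rho}:N_{u\rho}\to N'_{u\rho}$. The composites $\phi_u\mu_{uv}$ and $\mu'_{uv}(1\otimes\phi_v)$ send $b(x)\otimes y$ to
$$x\otimes f_{u\rho}(by)\qquad\text{and}\qquad x\otimes bf_{v\sigma}(y)$$
respectively. So $\phi$ is $\Lambda$-linear if and only if $f$ is $kQ_G$-linear. Setting $F(f)=\phi$ makes $F$ a fully faithful $k$-linear functor, and hence an equivalence. By \eqref{eq:spaces}, $F(N)$ is finite-dimensional if and only if $N$ is.
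\end{proof}

The proof of Fei's theorem ends here, and uses nothing from the rest of the paper. The version for finite-dimensional right modules follows by taking duals.

\subsection{Functors} \label{ss:functors}
By (CR), an inverse of $F$ sends $M$ to the spaces $N_{u\rho}=\Hom_G(V_\rho,e_uM)$. If $e_\rho\in B^*$ is an idempotent with $B^*e_\rho\cong V_\rho$, then $N_{u\rho}\cong e_\rho e_uM$, which is the space used in \cite{F}.

The coherently $G$-invariant modules of \cite{F} are the restrictions of $\Lambda$-modules to $kQ$. To write them down, let $b^\vee:R_{uv}\otimes V_\sigma\to V_\rho$ be the projections determined by $\sum_b bb^\vee=1$. By \eqref{eq:main}, an element $a\in R_{uv}$ acts on $F(N)$ by
\begin{equation} \label{eq:matrices}
a(w\otimes y)=\sum_b b^\vee(a\otimes w)\otimes by\qquad(w\in V_\sigma,\ y\in N_{v\sigma}).
\end{equation}
So the only data required are the Clebsch--Gordan coefficients of $R_{uv}\otimes V_\sigma$.

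\begin{example}
Let $Q$ have $n\geq2$ arrows $a_1,\dots,a_n$ from $1$ to $2$. Let $W$ be their span and $G=\GL(W)$. One component of $Q_G$ is
$$(1,{\textstyle\bigwedge^2}W)\xrightarrow{\ b_1\ }(2,W)\xleftarrow{\ b_2\ }(1,S^2W).$$
Normalize $b_1,b_2$ so that $b_1^\vee,b_2^\vee$ are the exterior and symmetric products. Then \eqref{eq:matrices} reads
$$a_i(a_j\otimes y)=(a_i\wedge a_j)\otimes b_1y+a_ia_j\otimes b_2y.$$
For $n=3$, take the basis $a_2\wedge a_1,\ a_1\wedge a_3,\ a_3\wedge a_2$, followed by $a_1a_2,\ a_1a_3,\ a_2a_3$, $a_1^2,\ a_2^2,\ a_3^2$. We obtain exactly the three $9\times3$ block matrices of \cite[Example 3.6]{F}.
\end{example}

\subsection{Scope of the equivalence}
If $B^*$ is replaced by the graded dual $B^{\gr}=\bigoplus_dB_d^*$, then no finiteness condition on modules is needed. Put $\Lambda^{\gr}=kQ\otimes B^{\gr}$. As usual for an algebra without identity, its modules are required to satisfy $\Lambda^{\gr}M=M$.

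\begin{proposition} \label{P:graded}
The space $\Lambda^{\gr}$ is an ideal of $\Lambda$. The category of all $\Lambda^{\gr}$-modules is equivalent to the category of all $kQ_G$-modules.
\end{proposition}

\begin{proof}
The ideal $B^{\gr}$ of $B^*$ consists of the forms vanishing in all large degrees. It is stable under $h\mapsto s\cdot h$, so $\Lambda^{\gr}$ is an ideal. Let $1_D\in B^{\gr}$ agree with the counit $\epsilon$ in degrees at most $D$ and vanish in higher degrees. For $s\in B$ and $f\in B^{\gr}$, we have $f1_D=f$ and $(s\cdot1_D)f=\epsilon(s)f$ when $D$ is large. So each $\lambda\in\Lambda^{\gr}$ satisfies $1_D\lambda=\lambda=\lambda1_D$ for large $D$.

Consequently each element $m$ of a $\Lambda^{\gr}$-module satisfies $1_Dm=m$ for large $D$, and $\lambda m:=(\lambda1_D)m$ is the unique extension of the action to $\Lambda$. The extension is respected by morphisms, and is locally finite because $\dim B^*1_D<\infty$. Conversely, in a locally finite $\Lambda$-module, \eqref{eq:action} gives $1_Dm=m$ for large $D$. Now apply Theorem \ref{T:main}.
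\end{proof}

\begin{observation} \label{ob:sharp}
Suppose that $Q$ has no oriented cycles.
\begin{enumerate}
\item If there is a $k$-linear equivalence $\module\Lambda\simeq\module kQ_G$, then \eqref{eq:split} holds.
\item Let $G=\GL_2$. Let $\Gamma$ be $kQ_G$, or $kQ_G$ with an identity adjoined, or the algebra of all formal linear combinations of paths in $Q_G$. Then the categories of all modules over $\Lambda$ and $\Gamma$ are not equivalent. Neither are the categories of finitely generated modules.
\end{enumerate}
\end{observation}

\begin{proof}
Placing $V_\rho$ at one vertex and $0$ at the others gives a simple $\Lambda$-module $L_\rho$ with endomorphism algebra $\End_G(V_\rho)$. Paths in $Q_G$ have bounded length, so simple $kQ_G$-modules are one-dimensional. This proves (1).

For the same reason, each $\Gamma$ is commutative modulo a nilpotent ideal. So every simple $\Gamma$-module $S$ has dimension one over $\End_\Gamma(S)$. An equivalence as in (2) would send $\Lambda$ to a module $P$ with finitely many generators, say $r$, and $L_\rho$ to a simple module $S$. Then
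$$\dim V_\rho=\dim_k\Hom_\Lambda(\Lambda,L_\rho)=\dim_{\End_\Gamma(S)}\Hom_\Gamma(P,S)\leq r.$$
This fails when $V_\rho$ is the $r$th symmetric power of $k^2$.
\end{proof}

\section{Application to Rational Actions} \label{S:rational}

We now drop the grading. Let $G$ be any reductive group acting rationally on $kQ$ by automorphisms, fixing every $e_u$ and preserving $kQ_1$. Let $B$ be any subbialgebra of $k[G]$ containing the matrix coefficients of $kQ_1$, for example $k[G]$ itself. We let $\irr(G)$ index the irreducible $B$-comodules, assume \eqref{eq:split}, and define $kQ\#B^*$ and $Q_G$ as before.

\begin{theorem} \label{T:rational}
Formula \eqref{eq:main} defines an equivalence from $kQ_G$-modules to locally finite $kQ\#B^*$-modules, and it restricts to finite-dimensional modules. In particular, if $k$ is algebraically closed, then
$$\module\big(kQ\#k[G]^*\big)\simeq\module kQ_G,$$
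where $Q_G$ is formed from all irreducible rational representations of $G$.
\end{theorem}

\begin{proof}
The grading entered the proof of Theorem \ref{T:main} only through Lemma \ref{L:degree}. There we used only that $B$ is the direct sum of a sequence of finite-dimensional subcoalgebras. We check that the isotypic components $B_\rho$ of the right comodule $B$ form such a sequence.

For $h\in B^*$, the map $(h\otimes1)\Delta$ is a $G$-endomorphism of $B$, so it preserves $B_\rho$. Hence
$$\Delta(B_\rho)\subset(B_\rho\otimes B)\cap(B\otimes B_\rho)=B_\rho\otimes B_\rho.$$
A $G$-map $f:V_\rho\to B$ equals $(\epsilon f\otimes1)\Delta$, so it is determined by $\epsilon f\in V_\rho^*$. Thus $B_\rho$ is finite-dimensional by (CR). Finally, there are at most countably many $B_\rho$, because $k[G]$ is a finitely generated algebra.
\end{proof}

\bibliographystyle{amsplain}
\begin{thebibliography}{99}

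\bibitem{AG} L. \'Alvarez-C\'onsul and O. Garc\'{\i}a-Prada, \textit{Dimensional reduction and quiver bundles}, J. Reine Angew. Math. 556 (2003), 1--46; arXiv:math/0112160.

\bibitem{BK} A. I. Bondal and M. M. Kapranov, \textit{Homogeneous bundles}, Helices and Vector Bundles, London Math. Soc. Lecture Note Ser. 148, Cambridge Univ. Press, 1990, 45--55.

\bibitem{C} S. Crawford, \textit{Superpotentials and quiver algebras for semisimple Hopf actions}, arXiv:2103.16675.

\bibitem{Dt} L. Demonet, \textit{Skew group algebras of path algebras and preprojective algebras}, J. Algebra 323 (2010), 1052--1059; arXiv:0902.1390.

\bibitem{Dy} S. Doty, \textit{Polynomial representations, algebraic monoids, and Schur algebras of classical type}, J. Pure Appl. Algebra 123 (1998), 165--199.

\bibitem{F} J. Fei, \textit{Constructing coherently $G$-invariant modules}, arXiv:1402.6021.

\bibitem{HR} R. G. Heyneman and D. E. Radford, \textit{Reflexivity and coalgebras of finite type}, J. Algebra 28 (1974), 215--246.

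\bibitem{K} P. B. Kronheimer, \textit{The construction of ALE spaces as hyper-K\"ahler quotients}, J. Differential Geom. 29 (1989), 665--683.

\bibitem{LM} P. Le Meur, \textit{On the Morita reduced versions of skew group algebras of path algebras}, arXiv:1810.12612.

\bibitem{M} J. S. Milne, \textit{Algebraic Groups}, Cambridge Stud. Adv. Math. 170, Cambridge Univ. Press, 2017.

\bibitem{R} M. Reineke, \textit{Localization in quiver moduli}, arXiv:math/0509361.

\bibitem{RR} I. Reiten and C. Riedtmann, \textit{Skew group algebras in the representation theory of Artin algebras}, J. Algebra 92 (1985), 224--282.

\bibitem{W} T. Weist, \textit{Localization in quiver moduli spaces}, arXiv:0903.5442.

\end{thebibliography}

\end{document}
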